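# Local Privacy, Clipped Likelihood Ratios, and Instance-Optimal Data Processing Inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duchi, Jordan and Wainwright bounded the Kullback–Leibler divergence between the outputs of a locally private channel in terms of the total variation distance between its inputs. We replace their inequality by an explicit formula that is tight within a factor of four for every pair of inputs and every privacy level. The upper bound holds for fully interactive protocols. A single non-interactive channel matches it for the Kullback–Leibler, Hellinger and $\chi^2$-divergences at once. We deduce the sample complexity of locally private simple hypothesis testing at all privacy levels. We also find the best constant in the original inequality, and prove its conjectured interactive extension for mutual information with a logarithmic factor that cannot be removed.

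## 1 Introduction

Under local privacy, each observation is randomized before the statistician sees it. Lower bounds in this model rest on knowing how far apart two distributions can remain after the randomization.

A channel $Q$ from $\mathcal X$ to $\mathcal Z$ is *$\alpha$-private* if $Q(S\mid x)\le e^\alpha Q(S\mid x')$ for all $S,x,x'$. Write $M_j=QP_j$ for the output law when the input has law $P_j$. The main theorem of Duchi, Jordan and Wainwright [11, Theorem 1] is
$$
D_{\rm kl}(M_1\|M_2)+D_{\rm kl}(M_2\|M_1)\le \min\{4,e^{2\alpha}\}(e^\alpha-1)^2\|P_1-P_2\|_{\rm TV}^2. \tag{1}
$$
This has the right order for bounded $\alpha$, and Asoodeh and Zhang [5] improved its growth in $\alpha$. For large $\alpha$, however, total variation is the wrong quantity. Pensia, Asadi, Jog and Loh [24] showed that even the total variation and Hellinger distances together do not determine how well two distributions can be privately distinguished. In this paper we identify a quantity that does.

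We allow the users, who hold $X_1,\dots,X_n$, to interact freely. A *protocol* has any finite number $T$ of rounds. In round $t$, a user $i_t$ determined by the earlier messages publishes $Z_t$. This message has a jointly measurable density $q_t(\cdot\mid X_{i_t},Z_{1:t-1})$ with respect to a base measure depending only on $Z_{1:t-1}$. A user may speak many times, and public randomness is a message that ignores the data.

Following [16], the protocol is *$\alpha$-private* if the law of its transcript $Z=Z_{1:T}$ satisfies
$$
Q(S\mid x_{1:n})\le e^\alpha Q(S\mid x'_{1:n})\quad\text{whenever $x_{1:n}$ and $x'_{1:n}$ differ in one coordinate.}\tag{2}
$$
This *fully interactive* model contains the sequentially interactive channels of [11], and it is strictly more powerful [16]. We write $M_j^n$ for the law of $Z$ when the $X_i$ are i.i.d. from $P_j$.

### 1.1 Our contributions

Theorems 1 and 2 compare private protocols with an explicit pair of distributions whose likelihood ratio is a clipped version of $p_1/p_2$. For the divergence in (1), they give
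$$
\frac n4 J_\alpha\;\le\;\sup_Q\big[D_{\rm kl}(M_1^n\|M_2^n)+D_{\rm kl}(M_2^n\|M_1^n)\big]\;\le\; nJ_\alpha, \tag{3}
$$
where the supremum is over $\alpha$-private protocols and
$$
J_\alpha=\tanh(\alpha/2)\int (p_1-p_2)\log \operatorname{clip}\Big(\frac{p_1}{p_2}\Big)\,d\mu .
$$
The two clipping levels are defined in (7). There are no assumptions on $P_1$, $P_2$, $n$ or $\alpha>0$.

Corollary 1 turns these bounds into the sample complexity of testing $P_1$ against $P_2$. Proposition 1 shows that the best constant in (1) is
$$
(e^\alpha-1)^2\max\Big\{e^{-\alpha},\frac2{e^\alpha+2}\Big\}.
$$

Theorem 3 treats the conjecture, stated after Corollary 4 of [11], that the mutual information bound of that paper survives interaction. For a family of $N$ distributions, we prove the bound under full interaction with an extra factor of order $\log N$, and this factor is needed. The proof also gives the optimal lower bound for fully interactive uniformity testing when $\alpha\le1$. Section 6 explains which ingredients come from earlier work.

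**Notation.** All spaces are standard Borel, and lower-case letters denote densities with respect to a dominating measure $\mu$. We fix $\alpha>0$ and set
$$
\kappa=e^\alpha-1,\qquad \tau=\frac{\kappa}{\kappa+2}=\tanh(\alpha/2).
$$
For convex $f$ with $f(1)=0$, let $D_f(P\|P')=\int p'f(p/p')\,d\mu$, with the usual conventions at zero. The symbols $\lesssim$ and $\asymp$ hide universal constants.

## 2 Background and problem formulation

**Comparing pairs.** For a pair $E=(E_1,E_2)$ of finite measures and $a,b\ge0$, define
$$
h_E(a,b)=\int\max\{ae_1,be_2\}\,d\mu=\sup_S\,\{aE_1(S)+bE_2(S^c)\}.
$$
We use the following classical representation [19]. For each convex $f$ with $f(1)=0$, there is a nonnegative measure $\Gamma_f$ on $(0,1)$ such that every pair $E$ of probability measures satisfies
$$
D_f(E_1\|E_2)=\int\big[h_E(\pi,1-\pi)-\max\{\pi,1-\pi\}\big]\,d\Gamma_f(\pi).\tag{4}
$$
For the product pair $E\otimes F=(E_1\otimes F_1,E_2\otimes F_2)$, Fubini's theorem gives
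$$
h_{E\otimes F}(a,b)=\int h_E(af_1,bf_2)\,d\mu .\tag{5}
$$
Consequently,
$$
h_E\le h_{E'}\ \text{ and }\ h_F\le h_{F'}\quad\Longrightarrow\quad h_{E\otimes F}\le h_{E'\otimes F'}.\tag{6}
$$

**The clipped pair.** Let $P=(P_1,P_2)$ with $P_1\ne P_2$. Define $u_1,u_2>0$ by
$$
u_1=\kappa\int\big(p_1-(1+u_1)p_2\big)_+d\mu,\qquad u_2=\kappa\int\big(p_2-(1+u_2)p_1\big)_+d\mu.\tag{7}
$$
Each right side is continuous and nonincreasing in the unknown, and equals $\kappa\|P_1-P_2\|_{\rm TV}$ at zero. The solutions therefore exist, are unique, and are at most $\kappa\|P_1-P_2\|_{\rm TV}$.

By (7), the functions
$$
r_1=\frac{\kappa}{u_1}\big(p_1-(1+u_1)p_2\big)_+,\qquad r_2=\frac{\kappa}{u_2}\big(p_2-(1+u_2)p_1\big)_+
$$
are probability densities with disjoint supports.

**Definition 1.** The *clipped pair* $P^\star=(P_1^\star,P_2^\star)$ has densities
$$
p_j^\star=\frac{\kappa p_j+r_1+r_2}{\kappa+2},\qquad j=1,2.
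$$
If $P_1=P_2$, we set $P^\star=P$.

Substitution shows that $p_1^\star=(1+u_1)p_2^\star$ where $r_1>0$, and $p_2^\star=(1+u_2)p_1^\star$ where $r_2>0$. Hence
$$
p_1^\star-p_2^\star=\tau(p_1-p_2),\qquad \frac{p_1^\star}{p_2^\star}=\operatorname{clip}\Big(\frac{p_1}{p_2}\Big),\tag{8}
$$
where $\operatorname{clip}$ is the projection onto $[(1+u_2)^{-1},1+u_1]$. Thus $J_\alpha$ is the symmetrized KL divergence of $P^\star$.

**Definition 2.** Let $f\ge0$ be convex with $f(1)=0$, and put $\tilde f(x)=xf(1/x)$. We call $f$ *regular* if $f(1+u)/u^2$ and $\tilde f(1+u)/u^2$ are nonincreasing in $u>0$.

For example, suppose $f(1)=f'(1)=0$ and $f''(x)=cx^{\lambda-2}$ with $c>0$ and $\lambda\in[-1,2]$. Then $\tilde f''(x)=cx^{-1-\lambda}$. Both second derivatives are nonincreasing, so the identity $f(1+u)/u^2=\int_0^1(1-s)f''(1+su)\,ds$ shows that $f$ is regular. This covers the KL and $\chi^2$-divergences in both directions, as well as
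$$
H_\lambda(P_1,P_2)=1-\int p_1^\lambda p_2^{1-\lambda}d\mu,\qquad 0<\lambda<1 .
$$

## 3 Pairwise bounds for one observation

### 3.1 A two-sided data processing inequality

**Theorem 1.** *Let $\alpha>0$, and let $P_1,P_2$ be any two distributions.*

*(a) For every $\alpha$-private channel $Q$ and every convex $f$ with $f(1)=0$,*
$$
D_f(QP_1\|QP_2)\le D_f(P_1^\star\|P_2^\star).
$$

*(b) There is an $\alpha$-private channel $Q^\star$ with at most $e^\alpha+2$ outputs such that, simultaneously for all regular $f$,*
$$
D_f(Q^\star P_1\|Q^\star P_2)\ge \tfrac14 D_f(P_1^\star\|P_2^\star).
$$

**Remarks.** By part (b), no valid bound on a regular divergence can improve on (a) by more than a factor of four, for any pair or any $\alpha$. On a two-point space, $P^\star$ is the output of randomized response, so (a) is exact.

Even the crude estimate $u_j\le\kappa\varepsilon$, with $\varepsilon=\|P_1-P_2\|_{\rm TV}$, gives
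$$
J_\alpha\le 2\tau\varepsilon\log(1+\kappa\varepsilon)\le\frac{2(e^\alpha-1)^2}{e^\alpha+1}\,\varepsilon^2,
$$
which improves (1) for every $\alpha>0$. We prove Theorem 1 in Section 7.

### 3.2 The mechanism

The user first appends to $X$ an independent uniform variable, which serves to break ties and split atoms. For $P_1\neq P_2$, we partition the enlarged space as follows.

1. On $A_1=\{p_1>p_2\}$, let $u=p_1/p_2-1\in(0,\infty]$. The first cell is $B_0=\{u>u_1\}$.
2. Order $A_1\setminus B_0$ by decreasing $u$. Cut it into consecutive cells $B_1,\dots,B_k$ of $P_2$-mass exactly $1/\kappa$, leaving a remainder $B_{k+1}$ of smaller mass. The value $k=0$ is allowed.
3. Repeat both steps on $A_2=\{p_2>p_1\}$ with the indices 1 and 2 exchanged. This gives $k'+1$ cells and a remainder.
4. Merge the two remainders and $\{p_1=p_2\}$ into one last cell, which may be empty.

There are $m=k+k'+3$ cells. Since $P_2(A_1)+P_1(A_2)\le P_1(A_1)+P_1(A_2)\le1$, we have
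$$
m\le\kappa+3.\tag{9}
$$
The channel $Q^\star$ reports the true cell with probability $(1+\kappa)/(\kappa+m)$ and each other cell with probability $1/(\kappa+m)$. It is $\alpha$-private, and it remains so after averaging over the uniform variable.

## 4 Pairwise bounds under full interaction

### 4.1 Tensorization

**Theorem 2.** *Consider any $\alpha$-private protocol with $n$ users.*

*(a) For all $P_1,P_2$ and every convex $f$ with $f(1)=0$,*
$$
D_f(M_1^n\|M_2^n)\le D_f\big((P_1^\star)^{\otimes n}\,\big\|\,(P_2^\star)^{\otimes n}\big).
$$

*(b) For each $P_1$ there are $\alpha$-private channels $Q_1,\dots,Q_n$ such that, for every $P_2$,*
$$
D_{\rm kl}(M_1^n\|M_2^n)=\sum_{i=1}^n D_{\rm kl}(Q_iP_1\|Q_iP_2).
$$

**Remarks.** Part (a) gives the upper bound in (3), and applying $Q^\star$ to each observation gives the lower bound. By part (b), interaction does not increase the optimal value of $D_{\rm kl}(M_1^n\|M_2^n)$ at all. The results of this section are proved in Section 8.

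### 4.2 Consequences for hypothesis testing

Let $n^*(\delta_1,\delta_2)$ be the least $n$ for which some $\alpha$-private protocol and test have error probability at most $\delta_j$ under $P_j$, for $j=1,2$.

**Corollary 1.** *Let $0<\|P_1-P_2\|_{\rm TV}\le\frac12$ and $\delta_1,\delta_2\in(0,\frac1{16}]$. Put $\ell_j=\log(1/\delta_j)$, $\lambda=\ell_2/(\ell_1+\ell_2)$ and $\ell=\lambda\ell_1$. Then for every $\alpha>0$,*
$$
\frac{\ell}{3H_\lambda(P_1^\star,P_2^\star)}\le n^*(\delta_1,\delta_2)\le\left\lceil\frac{8\ell}{H_\lambda(P_1^\star,P_2^\star)}\right\rceil .
$$
*Independent uses of $Q^\star$ achieve the upper bound for all $\delta_1,\delta_2$.*

**Example.** Let $P_2$ be uniform on $(0,1)$, and let $p_1(x)=1+\varepsilon\psi(x)$ with $\psi(x)=x^{-3/4}/4-1$ and $\varepsilon\le1/2$. The total variation distance is of order $\varepsilon$, and $H_{1/2}(P_1,P_2)\asymp\varepsilon^{4/3}$.

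Suppose $1\le\kappa\le\varepsilon^{-4/3}$. Since $\int(\psi-y)_+=\frac34(4+4y)^{-1/3}$ for $y\ge0$, equation (7) gives $u_1\asymp\varepsilon\kappa^{3/4}\le1$. Also $u_2\lesssim\varepsilon$. The clipped ratio is thus bounded above and below, and (8) yields
$$
H_{1/2}(P_1^\star,P_2^\star)\asymp\varepsilon^2\int_{\psi>0}\psi\min\{\psi,\kappa^{3/4}\}\asymp\varepsilon^2\kappa^{1/2}.
$$
At constant error, therefore, $n^*\asymp\varepsilon^{-2}e^{-\alpha/2}$. For $e^\alpha=\varepsilon^{-2/3}$ this is $\varepsilon^{-5/3}$. The total variation and Hellinger bounds of [5, 24] only place $n^*$ between $\varepsilon^{-4/3}$ and $\varepsilon^{-2}$.

### 4.3 The best constant for total variation

**Proposition 1.** *Let $C_\alpha=(e^\alpha-1)^2\max\{e^{-\alpha},2/(e^\alpha+2)\}$. Every $\alpha$-private protocol satisfies*
$$
D_{\rm kl}(M_1^n\|M_2^n)+D_{\rm kl}(M_2^n\|M_1^n)\le nC_\alpha\|P_1-P_2\|_{\rm TV}^2 .
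$$
*For a single channel, also $\chi^2(M_1\|M_2)\le C_\alpha\|P_1-P_2\|_{\rm TV}^2$. If $|\mathcal X|\ge3$, the constant is best possible in both inequalities, for every $\alpha$ and $n$.*

The extremal channel changes from binary to ternary randomized response at $\alpha=\log2$.

## 5 Mutual information under full interaction

Let $V$ be uniform on a set $\mathcal V$ of size $N$. Given $V=v$, let the observations be i.i.d. from $P_v$. For a reference distribution $P_0$, define
$$
\rho(P_0)=\sup_{\|\gamma\|_\infty\le1}\frac1N\sum_{v\in\mathcal V}\Big(\int\gamma\,d(P_v-P_0)\Big)^2 .
$$
Let $\bar P=N^{-1}\sum_vP_v$. Corollary 4 of [11] proves $I(V;Z)\le n\kappa^2\rho(\bar P)$ for non-interactive channels, and its authors conjecture the same bound under interaction.

**Theorem 3.** *(a) For every $\alpha$-private protocol and every $P_0$,*
$$
\frac1N\sum_{v}D_{\rm kl}(M_0^n\|M_v^n)\le\frac{n\kappa^2\rho(P_0)}8
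\qquad\text{and}\qquad
I(V;Z)\le\frac{2+\log N}{4}\,n\kappa^2\rho(P_0).\tag{10}
$$

*(b) For every $\alpha>0$ and every $N=2^L$ with $L\geq1$, there are a family of size $N$, a sample size $n$, and a sequentially interactive $\alpha$-private protocol with*
$$
n\kappa^2\rho(\bar P)\le37(e^\alpha+1)^2\qquad\text{and}\qquad I(V;Z)\ge\tfrac34\log N-\log2 .
$$

The conjecture thus fails as stated, and for bounded $\alpha$ the correction in (10) has the right order. The first inequality in (10) needs no correction, which gives sharp bounds for testing.

**Corollary 2.** *Let $k$ be even and $0<\varepsilon\le1/2$. Suppose an $\alpha$-private protocol distinguishes the uniform law on $k$ points from all laws at total variation distance at least $\varepsilon$ from it, with both error probabilities at most $1/3$. Then*
$$
n\ge \frac{2k}{9(e^\alpha-1)^2\varepsilon^2}.
$$

For $\alpha\le1$, this matches the $O(k/(\alpha^2\varepsilon^2))$ users needed by the non-interactive public-coin test of [1]. The proofs are in Section 9.

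## 6 Comparison to related work

### 6.1 Single channels

Asoodeh and Zhang [5] prove the $\chi^2$ bound of Proposition 1 with constant $4\kappa^2e^{-\alpha}$, and with $\kappa^2e^{-\alpha}$ for binary mechanisms. They also show that the KL, Hellinger and $\chi^2$-divergences contract by $\tau^2$. Pensia et al. [24] determine the testing complexity for binary distributions. They also determine it, up to logarithms, for the worst pair with given total variation and Hellinger distances.

Zamanlooy, Asoodeh, Diaz and Calmon [26] bound the hockey-stick divergences of a private channel's outputs. Their bound is equivalent to Theorem 1(a) through (4) and Lemma 1 below, so our contribution to that part is only the identification of $P^\star$.

Ghazi, Nasser, Calmon and Issa [14] show that each hockey-stick bound is attained, by a channel that depends on the threshold. Building on the staircase mechanisms of [17], they also show that randomized response on likelihood-ratio intervals is optimal on finite alphabets. A cubic-time dynamic program finds the exact optimum for a given $f$. Our $Q^\star$ has this form. The new point in Theorem 1(b) is that one explicit partition attains the integrated bound within a constant, for all regular $f$ and on any space. This is what yields a formula for the optimal value.

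Clipped likelihood ratios go back to Huber's robust tests [15]. With other clipping levels, they also characterize testing under central differential privacy [9].

### 6.2 Interaction

Kazemi, Pensia and Jog [18] show that sequential interaction saves at most a constant factor in simple testing. The choice of $\lambda$ in Corollary 1 comes from their argument. Fully interactive testing bounds in terms of total variation and Hellinger distance appear in [16, 5]. They are tight for $\alpha\le1$ and for binary distributions.

The product structure of transcripts is a standard tool; see [8, 12, 16] and, recently, [20]. The proof of Theorem 2(a) adapts the least-upper-bound idea behind the concurrent composition theorem of Vadhan and Zhang [25]; see also [21]. We give a direct argument that does not require finite communication.

Sequential versions of the first inequality in (10) are used in [13, 6], and Corollary 2 is known for sequential protocols [4, 6, 2]. We are not aware of earlier fully interactive versions.

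Theorem 3(b) applies compressive binary search [10, 22] to a one-sparse family from [11]. Acharya et al. [3] showed that interaction removes a logarithm in private sparse mean estimation, so the failure of the conjecture is essentially implicit in their work. We include the example to show that Theorem 3(a) is sharp.

## 7 Proof of Theorem 1

We may assume $P_1\ne P_2$.

### 7.1 The upper bound

**Lemma 1.** *For $a,b\ge0$,*
$$
h_{P^\star}(a,b)=\max\Big\{a,\ b,\ \frac{\kappa h_P(a,b)+a+b}{\kappa+2}\Big\}.
$$

*Proof.* By symmetry, homogeneity and continuity, we may take $a=1\le b$. We claim that
$$
\int(p_1^\star-bp_2^\star)_+d\mu=\frac1{\kappa+2}\Big(\kappa\int(p_1-bp_2)_+d\mu-(b-1)\Big)_+ .
$$
If $b\ge1+u_1$, both sides vanish, by (8) and (7). If $b<1+u_1$, then $\{p_1^\star>bp_2^\star\}=\{p_1>bp_2\}$. This set contains $\{r_1>0\}$ and is disjoint from $\{r_2>0\}$, so integrating over it proves the claim.

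Now use $h_E(1,b)=b+\int(e_1-be_2)_+d\mu$ for both $E=P$ and $E=P^\star$. ∎

**Lemma 2.** *Let $\varphi:\mathcal X\to[0,1]$ be measurable. Suppose $\sup\varphi\le e^\alpha\inf\varphi$ and $\sup(1-\varphi)\le e^\alpha\inf(1-\varphi)$. Then*
$$
a\int\varphi\,dP_1+b\int(1-\varphi)\,dP_2\le h_{P^\star}(a,b).
$$

*Proof.* Let $y=\inf\varphi$ and $z=\sup\varphi$. Writing $\varphi=y+(z-y)\varphi'$ with $0\le\varphi'\le1$, we see that the left side is at most
$$
ay+b(1-z)+(z-y)h_P(a,b).
$$
The hypotheses confine $(y,z)$ to the triangle with vertices $(1,1)$, $(0,0)$ and $\big(\frac1{\kappa+2},\frac{\kappa+1}{\kappa+2}\big)$. The last display is affine in $(y,z)$, and its values at these vertices are the three terms in Lemma 1. ∎

Both lemmas also hold trivially when $P_1=P_2$. Applying Lemma 2 to $\varphi=Q(S\mid\cdot)$ and taking the supremum over $S$ gives $h_{(QP_1,QP_2)}\le h_{P^\star}$. Part (a) follows from (4).

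### 7.2 Attainability

Let $f$ be regular, and put $g(u)=f(1+u)/u$ for $u>0$. Convexity makes $g$ nondecreasing, and regularity gives
$$
g(u/2)\ge g(u)/2.\tag{11}
$$
Write $\Delta=P_1-P_2$, and for $B\subseteq A_1$ define
$$
I(B)=\int_B g(\min\{u,u_1\})\,d\Delta .
$$
By (8), the set $A_1$ contributes $\tau I(A_1)$ to $D_f(P_1^\star\|P_2^\star)$.

Under $P_j$, the channel $Q^\star$ reports a cell $B$ with probability $(1+\kappa P_j(B))/(\kappa+m)$. Hence for $0\le l\le k$, the output $B_l$ contributes $\frac{\kappa}{\kappa+m}S_l$ to $D_f(Q^\star P_1\|Q^\star P_2)$, where
$$
S_l=\Delta(B_l)\;g\Big(\frac{\kappa\Delta(B_l)}{1+\kappa P_2(B_l)}\Big).
$$
We show that the score $S_l$ of each cell pays for the next cell.

*The first cell.* Equation (7) reads $u_1=\kappa\Delta(B_0)-u_1\kappa P_2(B_0)$. Therefore
$$
\frac{\kappa\Delta(B_0)}{1+\kappa P_2(B_0)}=u_1\qquad\text{and}\qquad\Delta(B_0)\ge\frac{u_1}\kappa .
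$$
It follows that $I(B_0)=S_0$. On $B_1$ we have $u\le u_1$ and $d\Delta=u\,dP_2$, and $P_2(B_1)\le1/\kappa$. Thus
$$
I(B_1)\le \frac{u_1g(u_1)}\kappa\le S_0 .
$$

*The other cells.* Let $1\le l\le k$. Since $P_2(B_l)=1/\kappa$, the number $a_l=\kappa\Delta(B_l)$ is the $P_2$-average of $u$ over $B_l$. By (11),
$$
S_l=\frac{a_l}{\kappa}\,g\Big(\frac{a_l}2\Big)\ge\frac{a_lg(a_l)}{2\kappa}.
$$
The cells are ordered, so $u\le a_l$ on $B_{l+1}$. As $P_2(B_{l+1})\le1/\kappa$, we obtain
$$
I(B_{l+1})\le \frac{a_lg(a_l)}\kappa\le2S_l .
$$

Adding these bounds gives $I(A_1)\le2\sum_{l=0}^kS_l$. By (9),
$$
\frac{\kappa}{\kappa+m}\ge\frac{\kappa}{2\kappa+3}\ge\frac\tau2 .
$$
The outputs $B_0,\dots,B_k$ therefore contribute at least $\tau I(A_1)/4$.

Since $p_2f(p_1/p_2)=p_1\tilde f(p_2/p_1)$, the same argument applies on $A_2$ with $\tilde f$ in place of $f$. The merged cell contributes a nonnegative amount because $f\ge0$. This proves part (b). ∎

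## 8 Proof of Theorem 2 and related results

### 8.1 Factorization and part (b)

Let $\mathbb P=M_1^n$, with expectation $\mathbb E$, and define
$$
w_{i,t}(x)=\prod_{s\le t:\ i_s=i}q_s(Z_s\mid x,Z_{1:s-1}),\qquad L_{i,t}(R)=\frac{\int w_{i,t}\,dR}{\int w_{i,t}\,dP_1}.
$$
Suppose the $X_i$ are independent with laws $R_i$. Then $Z_{1:t}$ has density $\prod_i\int w_{i,t}\,dR_i$ with respect to the base measure. By (2), all transcript laws are mutually absolutely continuous. The density of $Z_{1:t}$ with respect to its law under $\mathbb P$ is therefore
$$
\prod_{i=1}^nL_{i,t}(R_i).\tag{12}
$$

Let $Q_i(\cdot\mid x)$ be the transcript law when $X_i=x$ and the other observations are i.i.d. from $P_1$. This channel is $\alpha$-private by (2), and $Q_iP_1=\mathbb P$. By (12), $L_{i,t}(R)$ is the likelihood ratio of $Q_iR$ against $\mathbb P$ on the first $t$ messages. We record three properties:

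- $L_{i,t}(R)$ is a $\mathbb P$-martingale starting at 1.
- $L_{i,t}(R)\le e^\alpha L_{i,t}(R')$ almost surely. In particular, $e^{-\alpha}\le L_{i,t}(R)\le e^\alpha$.
- $L_{i,t}(R)=L_{i,t-1}(R)$ unless $i_t=i$.

Part (b) now follows from (12):
$$
D_{\rm kl}(M_1^n\|M_2^n)=-\sum_{i=1}^n\mathbb E\log L_{i,T}(P_2)=\sum_{i=1}^nD_{\rm kl}(Q_iP_1\|Q_iP_2).
$$

### 8.2 Part (a)

We attach to each user a pair of measures that bounds what the user can still reveal. We then show that the product of these pairs decreases on average.

Assume first that $P_j=\sum_{k=1}^K\pi_{j,k}R_k$ for $j=1,2$, where the distributions $R_k$ are concentrated on the respective cells of a finite partition of $\mathcal X$. Define the cone
$$
\mathcal C=\{w\in\mathbb R_+^K:\max_kw_k\le e^\alpha\min_kw_k\}.
$$
The vector $W_{i,t}=(L_{i,t}(R_k))_{k\le K}$ is a bounded martingale in $\mathcal C$ that starts at $\mathbf 1$. It satisfies $L_{i,t}(P_j)=\langle\pi_j,W_{i,t}\rangle$.

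*Step 1: one user.* For $w\in\mathcal C$ and $a,b\ge0$, let
$$
G_w(a,b)=\max\big\{a\langle\pi_1,y\rangle+b\langle\pi_2,w-y\rangle:\ y\in\mathcal C,\ w-y\in\mathcal C\big\}.
$$
This is the value of a feasible, bounded linear program. It is concave, piecewise linear and continuous in $w$. Choosing $y\in\{0,w\}$ gives the first inequality below, and Lemma 2 gives the second:
$$
G_w(a,b)\ge\max\{a\langle\pi_1,w\rangle,b\langle\pi_2,w\rangle\},\qquad G_{\mathbf 1}\le h_{P^\star}.\tag{13}
$$

We claim that $G_w=h_{E(w)}$ for some pair $E(w)$ of finitely supported measures. Put $c_j=\langle\pi_j,w\rangle$. As $y$ ranges over the feasible set, the points $(\langle\pi_1,y\rangle,\langle\pi_2,w-y\rangle)$ form a convex polygon in $[0,c_1]\times[0,c_2]$. The polygon contains $(c_1,0)$ and $(0,c_2)$. Its upper right boundary joins these two points by edges $(-e_{1,l},e_{2,l})$, where $e_{j,l}\ge0$ and $\sum_le_{j,l}=c_j$. By convexity,
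$$
G_w(a,b)=ac_1+\sum_l(be_{2,l}-ae_{1,l})_+=\sum_l\max\{ae_{1,l},be_{2,l}\},
$$
which proves the claim.

*Step 2: a supermartingale.* Fix $a,b\geq0$ and define
$$
\Phi(w_1,\dots,w_n)=h_{E(w_1)\otimes\cdots\otimes E(w_n)}(a,b).
$$
With the other arguments fixed, (5) expresses $\Phi$ as a finite sum of terms $G_{w_i}(a',b')$. So $\Phi$ is concave and continuous in each argument separately, and hence Borel measurable. It is also bounded on bounded sets.

Given $Z_{1:t-1}$, the speaker $i_t$ is fixed, and only the vector $W_{i_t}$ moves in round $t$. By conditional Jensen's inequality, $\Phi(W_{1,t},\dots,W_{n,t})$ is a supermartingale. Combining this with (12), (13) and (6), we get
$$
\begin{aligned}
h_{(M_1^n,M_2^n)}(a,b)&=\mathbb E\max\Big\{a\prod_i\langle\pi_1,W_{i,T}\rangle,\ b\prod_i\langle\pi_2,W_{i,T}\rangle\Big\}\\
&\le\mathbb E\,\Phi(W_{1,T},\dots,W_{n,T})\\
&\le\Phi(\mathbf 1,\dots,\mathbf 1)\le h_{(P^\star)^{\otimes n}}(a,b).
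\end{aligned}\tag{14}
$$

*Step 3: general pairs.* Given $\eta>0$, partition $\mathcal X$ into finitely many cells $F_k$ on each of which $p_1/(p_1+p_2)$ varies by at most $\eta$, ignoring null sets. Let $R_k$ be the normalized restriction of $P_1+P_2$ to $F_k$, and put $P_j'=\sum_kP_j(F_k)R_k$. Then $\|P_j'-P_j\|_{\rm TV}\le\eta$ and $h_{P'}\le h_P$. Lemma 1 gives $h_{(P')^\star}\le h_{P^\star}$.

Replacing $P$ by $P'$ changes each transcript law by at most $n\eta$ in total variation. Apply (14) to $P'$, use (6), and let $\eta\to0$. This gives $h_{(M_1^n,M_2^n)}\le h_{(P^\star)^{\otimes n}}$, and (4) completes the proof. ∎

### 8.3 Proof of Corollary 1

Write $H=H_\lambda(P_1^\star,P_2^\star)$, so that $H\le\|P_1^\star-P_2^\star\|_{\rm TV}\le1/2$. Note that $\delta_1^\lambda=\delta_2^{1-\lambda}=e^{-\ell}$ and $\ell\ge\log4$. Let $m_1,m_2$ be the transcript densities.

*Lower bound.* Given a successful test, apply Hölder's inequality on each of its two decision regions. Together with Theorem 2(a), this gives
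$$
4^{-nH}\le(1-H)^n\le\int m_1^\lambda m_2^{1-\lambda}\le\delta_1^\lambda+\delta_2^{1-\lambda}=2e^{-\ell}\le e^{-\ell/2}.
$$
Hence $n\ge\ell/(2H\log4)\ge\ell/(3H)$.

*Upper bound.* Apply $Q^\star$ to every observation, and choose the index $j$ that maximizes $m_j/\delta_j$. By Theorem 1(b), the error probabilities $\beta_1,\beta_2$ satisfy
$$
\frac{\beta_1}{\delta_1}+\frac{\beta_2}{\delta_2}=\int\min\Big\{\frac{m_1}{\delta_1},\frac{m_2}{\delta_2}\Big\}\le e^{2\ell}\int m_1^\lambda m_2^{1-\lambda}\le e^{2\ell}(1-H/4)^n .
$$
The right side is at most 1 once $n\ge8\ell/H$. ∎

### 8.4 Proof of Proposition 1

Write $s=e^\alpha$, and set
$$
(A,B)=\Big(\frac{\kappa^2}s,\frac{\kappa^2}s\Big)\ \text{ if } s\le2,\qquad (A,B)=\Big(\frac{s\kappa}{s+2},\frac{2\kappa}{s+2}\Big)\ \text{ if } s>2 .
$$
In both cases $2A-B=C_\alpha$. We claim that positive numbers $x,y,z$ within a factor $s$ of one another satisfy
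$$
\frac{(x-y)^2}{z}\le A(x+y)-Bz.\tag{15}
$$
The left side is convex, and both sides are homogeneous of degree one. As in the staircase reduction of [17], it suffices to check the vertices $\{1,s\}^3$. There (15) reduces to
$$
\kappa^2\le A(s+1)-B,\qquad \kappa^2/s\le A(s+1)-Bs,\qquad Bs\le2A .
$$
For $s\le2$, the first two are equalities and the third says $s\le2$. For $s>2$, the first and third are equalities and the second says $s+2\le s^2$. This proves (15).

Now write $P_1-P_2=\varepsilon(R_+-R_-)$, where $\varepsilon=\|P_1-P_2\|_{\rm TV}$ and $R_\pm$ are distributions. For a single channel and $\beta\in[0,1]$, apply (15) to the output densities under $R_+$, $R_-$ and $\beta P_1+(1-\beta)P_2$. Integration gives
$$
\chi_\beta:=\int\frac{(m_1-m_2)^2}{\beta m_1+(1-\beta)m_2}\le C_\alpha\varepsilon^2 .
$$
The case $\beta=0$ is the $\chi^2$ bound. Taylor's formula gives
$$
D_{\rm kl}(M_1\|M_2)=\int_0^1(1-\beta)\chi_\beta\,d\beta,\tag{16}
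$$
so $D_{\rm kl}(M_1\|M_2)\le C_\alpha\varepsilon^2/2$. Applying Theorem 2(b) in each direction proves the bound for protocols.

For sharpness, let $\varepsilon\to0$ in the following two examples.

- Binary randomized response with $P_1=(1-\varepsilon,\varepsilon)$ and $P_2=(1,0)$ has $\chi_\beta/\varepsilon^2\to\kappa^2/s$.
- Ternary randomized response with $P_1=(1-\varepsilon,\varepsilon,0)$ and $P_2=(1-\varepsilon,0,\varepsilon)$ has $\chi_\beta/\varepsilon^2\to2\kappa^2/(s+2)$.

Both limits are uniform in $\beta$. Identity (16) and independent repetition complete the proof. ∎

## 9 Proof of Theorem 3 and related results

### 9.1 Part (a)

For one channel we follow the proof of [11, Theorem 2]. KL divergence is a supremum over finite partitions, so we may assume the output space is finite. Let $q_*(z)=\inf_xq(z\mid x)$. Privacy allows us to write
$$
q(z\mid x)=q_*(z)\Big(1+\frac\kappa2\big(1+\gamma_z(x)\big)\Big),\qquad\|\gamma_z\|_\infty\le1 .
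$$
Every output mass function is at least $q_*$, so (16) gives
$$
D_{\rm kl}(QP_0\|QP_v)\le\frac{\kappa^2}8\sum_zq_*(z)\Big(\int\gamma_z\,d(P_v-P_0)\Big)^2 .
$$
Since $\sum_zq_*(z)\le1$, the average of this bound over $v$ is at most $\kappa^2\rho(P_0)/8$.

Now apply Theorem 2(b) with $P_0$ as the first distribution. The channels $Q_i$ do not depend on $v$, so the first inequality in (10) follows.

For the second, we use a standard inequality [7]: if $dM/dM'\le N$, then
$$
D_{\rm kl}(M\|M')\le(2+\log N)\int(\sqrt m-\sqrt{m'})^2 .
$$
Let $m_v$ be the transcript densities, and put $\bar m=N^{-1}\sum_vm_v$ and $\sigma=N^{-1}\sum_v\sqrt{m_v}$. Because $\sigma\le\sqrt{\bar m}$, we have pointwise
$$
\frac1N\sum_v(\sqrt{m_v}-\sqrt{\bar m})^2=2(\bar m-\sigma\sqrt{\bar m})\le2(\bar m-\sigma^2)\le\frac2N\sum_v(\sqrt{m_v}-\sqrt{m_0})^2 .
$$
The last step holds because $\bar m-\sigma^2$ is the variance of $\sqrt{m_V}$. We also have $m_v\le N\bar m$ and $\int(\sqrt{m_v}-\sqrt{m_0})^2\le D_{\rm kl}(M_0^n\|M_v^n)$. Therefore
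$$
I(V;Z)\le\frac{2(2+\log N)}N\sum_vD_{\rm kl}(M_0^n\|M_v^n),
$$
and the first inequality in (10) finishes the proof. ∎

### 9.2 Part (b)

Let $U$ be uniform on $\{-1,1\}^N$. For $v=1,\dots,N$, let $P_v$ have density $1+x_v$ with respect to $U$. The coordinates are orthonormal in $L^2(U)$, so Bessel's inequality gives $\rho(\bar P)\le\rho(U)\le1/N$.

The protocol has $L$ stages. At stage $l$ it holds $b=N/2^{l-1}$ candidates for $V$, split into two halves. Let $S(x)$ be the sum of the coordinates in the first half minus the sum of those in the second.

Each of $n_l=\lceil6b(l+1)/\tau^2\rceil$ new users reports a random sign with mean $\tau\operatorname{sign}S(X)$, where $\operatorname{sign}0=0$. This is $\alpha$-private because $(1+\tau)/(1-\tau)=e^\alpha$. The protocol keeps the first half if the reports have positive sum, and the second half otherwise.

If $V$ is in the first half, then symmetry and Hölder's inequality show that each report has mean
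$$
\frac{\tau\,\mathbb E_U|S|}b\ge\frac\tau b\cdot\frac{(\mathbb E_US^2)^{3/2}}{(\mathbb E_US^4)^{1/2}}\ge\frac{\tau}{\sqrt{3b}} .
$$
If $V$ is in the second half, the mean has the opposite sign. By Hoeffding's inequality, stage $l$ discards $V$ with probability at most $e^{-(l+1)}$. These probabilities sum to less than $1/4$, so Fano's inequality gives $I(V;Z)\ge\frac34\log N-\log2$.

Finally,
$$
n\le\frac{12N}{\tau^2}\sum_{l\ge1}\frac{l+1}{2^l}+L\le\frac{37N}{\tau^2}.
$$
Hence $n\kappa^2\rho(\bar P)\le37\kappa^2/\tau^2=37(e^\alpha+1)^2$. ∎

### 9.3 Proof of Corollary 2

Let $P_0$ be uniform, and use Paninski's alternatives [23]. For $v\in\{-1,1\}^{k/2}$, the law $P_v$ gives mass $(1+2\varepsilon v_j)/k$ to the point $2j-1$ and mass $(1-2\varepsilon v_j)/k$ to the point $2j$. Each $P_v$ is at distance $\varepsilon$ from $P_0$, and
$$
\rho(P_0)=\frac{4\varepsilon^2}{k^2}\sup_{\|\gamma\|_\infty\le1}\sum_{j=1}^{k/2}\big(\gamma(2j-1)-\gamma(2j)\big)^2=\frac{8\varepsilon^2}k .
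$$
Let $\bar M^n$ be the average of the $M_v^n$. Convexity and (10) give $D_{\rm kl}(M_0^n\|\bar M^n)\le n\kappa^2\varepsilon^2/k$. A successful test forces $\|M_0^n-\bar M^n\|_{\rm TV}\ge1/3$, so by Pinsker's inequality this divergence is at least $2/9$. ∎

## 10 Conclusions

For two hypotheses, local privacy acts on regular divergences by clipping the likelihood ratio at the levels (7) and scaling by $\tanh(\alpha/2)$. This description is accurate within a factor of four, and the upper bound survives arbitrary interaction.

We have not determined the best constant in Theorem 1(b). It is at most $3/4$: for the ternary pair of Section 8.4 with $\alpha=\log2$, we have $J_\alpha\sim2\varepsilon^2/3$ as $\varepsilon\to0$, while $C_\alpha=1/2$. We also leave open a comparable description for approximate privacy, and for families of more than two distributions.
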